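\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\!\setminus\!}

\title[Counting small cocircuits]{Counting small cocircuits in minimally vertically $4$-connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oxley and Walsh proved that, with one exception, a minimally vertically $4$-connected matroid with $n\ge 6$ elements has a $4$-cocircuit or a $5$-cocircuit containing a triangle. How many such cocircuits must it have? We show that the answer is three when $n$ is large, and that this is best possible even for binary matroids. We also show that the least possible number of cocircuits of size at most five has order $\sqrt n$, and that the least possible number of size at most six is exactly $\lceil (n+9)/7\rceil$ for all $n\ge16$. For every $k\ge4$, at least $n/k$ elements of an $n$-element minimally vertically $k$-connected matroid lie in cocircuits of size less than $2^{k-1}$, and exponential size is necessary.
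\end{abstract}

\maketitle

\section{Introduction}

A theorem of Halin~\cite{Halin} gives a vertex of degree $k$ in every minimally $k$-connected graph. Mader~\cite{Mader72,Mader79} showed that there are many such vertices: every cycle contains one, and a graph of order $p$ has at least $((k-1)p+2k)/(2k-1)$ of them. This paper concerns matroid versions of Mader's results.

Call a vertically $k$-connected matroid \emph{minimally vertically $k$-connected} if none of its single-element deletions is vertically $k$-connected. For connectivity two and three, counting theorems have long been known; see Oxley~\cite{Oxley81} and Lemos~\cite{Lemos}. For higher connectivity, the published results that we know of guarantee the existence of a small cocircuit. Reid, Wu, and Zhou~\cite{RWZ} found a $4$-cocircuit in every minimally (Tutte) $4$-connected matroid with at least six elements, apart from a $9$-element matroid $N_9$. Costalonga, Deng, and Zhou~\cite{CDZ} showed, for $k\ge4$, that each circuit of a minimally $k$-connected matroid meets a cocircuit of size at most $2k-3$.

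For vertical connectivity, Oxley and Walsh~\cite{OW} proved the following. We call a cocircuit \emph{special} if it has four elements, or has five elements and contains a triangle.

\begin{theorem}[Oxley, Walsh]\label{OW}
Apart from $N_9$, every minimally vertically $4$-connected matroid with at least six elements has a special cocircuit.
\end{theorem}

They raised the problem of finding a tight lower bound on the number of special cocircuits. We solve this for large matroids. In contrast with graphs, the answer does not grow with the size of the matroid.

\begin{theorem}\label{three}
Every minimally vertically $4$-connected matroid with at least $10^4$ elements has at least three special cocircuits. Infinitely many minimally vertically $4$-connected binary matroids have exactly three.
\end{theorem}

The lower bound follows from the next theorem, which identifies a configuration that must be present when special cocircuits are scarce.

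\begin{theorem}\label{root}
Let $M$ be a minimally vertically $4$-connected matroid with $n\ge12$ elements. Then
\begin{enumerate}[$(1)$]
\item $M$ has three disjoint $2$-element sets, the union of any two of which is a cocircuit, or
\item $M$ has more than $\sqrt n/50$ special cocircuits.
\end{enumerate}
In either case, $M$ has more than $\sqrt n/50$ cocircuits of size at most five. There are arbitrarily large such matroids that fail $(1)$ and have fewer than $\sqrt{8n}$ cocircuits of size at most five.
\end{theorem}

Thus a linear bound like Mader's has to count cocircuits of size six. Once it does, we can give the exact bound.

\begin{theorem}\label{linear}
Every minimally vertically $4$-connected matroid with $n\ge12$ elements has at least $\lceil (n+9)/7\rceil$ cocircuits of size at most six. This bound is attained for every $n\ge16$.
\end{theorem}

Part of the argument applies to all $k$, with no assumption of representability.

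\begin{theorem}\label{general}
Let $k\ge4$, and let $M$ be a minimally vertically $k$-connected matroid with $n$ elements. The union of the cocircuits of size less than $2^{k-1}$ meets every circuit of $M$ and has at least $n/k$ elements. For all sufficiently large $k$, there is such a matroid in which every cocircuit has more than $2^{k/6-4}$ elements.
\end{theorem}

Our constructions also decide the four conjectures that Oxley and Walsh pose. For every $k\ge4$, infinitely many minimally vertically $k$-connected matroids have no $k$-cocircuit, and they can be taken to be binary when $k\ge5$. This proves Conjectures~1.6 and~4.3 of~\cite{OW} and refutes Conjecture~4.2. Conjecture~4.1 already fails for graphs.

The proofs uncross separations, in the manner of Mader's work on fragments of graphs. They also use the following consequence of \cite[Theorem~1.7]{OW}.

\begin{theorem}[Oxley, Walsh]\label{triangle}
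In a minimally vertically $4$-connected matroid with at least $12$ elements, each triangle meets some special cocircuit in exactly two elements.
\end{theorem}

Section~\ref{prelim} sets up the terminology. The bounds are proved in Section~\ref{proofs}, and the examples are given in Section~\ref{examples}. Section~\ref{open} lists some remaining questions.

\section{Preliminaries}\label{prelim}

Unexplained notation is that of~\cite{Oxley}. For disjoint subsets $X,Y$ of the ground set $E$ of a matroid $M$, let
\[
\mu(X,Y)=r(X)+r(Y)-r(M).
\]
The connectivity function $\lambda(X)=\mu(X,E-X)$ is invariant under duality and equals $r(X)+r^*(X)-|X|$. Put $\kappa=k-1$. The matroid $M$ is \emph{vertically $k$-connected} if
\[
\lambda(X)\ge\min\{\kappa,\,r(X),\,r(E-X)\}\quad\text{for all }X\subseteq E.
\]
Equivalently, $\lambda(X)\ge\kappa$ whenever neither $X$ nor $E-X$ is spanning.

Until the end of Section~\ref{proofs}, we assume that $k\ge4$, that $M$ is minimally vertically $k$-connected, and that $n=|E|$. The first lemma extends \cite[Lemma~2.1]{OW}.

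\begin{lemma}\label{size}
A set of rank $j$ in $M$ has at most $2^j-1$ elements. The union of two disjoint triangles has rank four.
\end{lemma}
\begin{proof}
For $f\in E$, take a partition of $E-f$ showing that $M\del f$ is not vertically $k$-connected. Neither side spans $f$, since otherwise we could add $f$ to that side and contradict the connectivity of $M$. Hence $M$ has no loops, and if $f\in S$, then $S-f$ is the union of two sets of rank less than $r(S)$. The first assertion follows by induction. If $S$ is a rank-$3$ union of disjoint triangles $T_1\ni f$ and $T_2$, then one side contains an element of $T_1$ and two elements of $T_2$. That side spans $f$, a contradiction.
\end{proof}

In particular, $M$ is simple and its lines have at most three points. If $r(M)<k$, then $n<2^{k-1}$, and the first assertion of Theorem~\ref{general} is trivial. If $k=4$ and $n\ge12$, then $r(M)\ge4$. We may therefore assume that $r(M)\ge k$. A cocircuit $Q$ has $\lambda(Q)=r(Q)-1$, so \emph{every cocircuit has rank at least $k$}.

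A \emph{split} of an element $e$ is a partition $(A,B)$ of $E-e$ with $r(A),r(B)\ge\kappa$ and $\mu(A,B)\le\kappa-1$. Its sides are \emph{fragments} of $e$.

\begin{lemma}\label{basic}
Let $e\in E$.
\begin{enumerate}[$(i)$]
\item If $(A,B)$ partitions $E-e$ and $r(A),r(B)\ge\kappa$, then $\mu(A,B)\ge\kappa-1$.
\item If $A$ is a fragment of $e$, then $\lambda(A)=\lambda(A\cup e)=\kappa$ and $e\in\cl^*(A)-\cl(A)$.
\item The element $e$ has a split, and the closure of a fragment of $e$ is a fragment of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $(i)$, both $\lambda(A)$ and $\lambda(A\cup e)$ are at least $\kappa$, and each exceeds $\mu(A,B)$ by at most one. For a split, it follows that $e\notin\cl(A)\cup\cl(B)$. This gives $(i)$ and $(ii)$. If $(A,B)$ partitions $E-e$ and $A$ is non-spanning, then $B\cup e$ contains a cocircuit, so $r(B)\ge\kappa$. This gives $(iii)$.
\end{proof}

A fragment is \emph{thin} if it is the union of two sets of rank less than $\kappa$. Let $Z$ be the set of elements that have no thin fragment.

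\begin{lemma}\label{linepair}
Suppose that $r(L)<\kappa$ and that $L\cup\{x,y\}$ contains a cocircuit $Q$. Then $r(Q)=k$, and $x$ and $y$ are coloops of $M|Q$ that are not in $Z$. If $k=4$, then $Q$ is special.
\end{lemma}
\begin{proof}
As $r(Q)\ge k$, equality holds and $x,y$ are coloops of $M|Q$. Then $Q-x$ is a thin fragment of $x$, and similarly for $y$. When $k=4$, we have $|L|\le3$.
\end{proof}

In particular, no $k$-cocircuit meets $Z$. When $k=4$, we call a cocircuit \emph{small} if it has at most six elements.

\begin{lemma}\label{thin}
Let $k=4$, and let $D$ be a thin fragment of $e$. Then one of the following holds.
\begin{enumerate}[$(a)$]
\item $r(D)=3$, $|D|\le5$, and $e$ is a coloop of $M|Q$ for a rank-$4$ cocircuit $Q\subseteq D\cup e$.
\item $e$ is a coloop of $M|Q$ for a special cocircuit $Q$.
\item $D$ is the union of two disjoint triangles, and $e$ is in at least two small cocircuits.
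\end{enumerate}
\end{lemma}
\begin{proof}
Let $(D,B)$ be the split. If $r(D)=3$, then $(a)$ holds by Lemmas~\ref{size} and~\ref{basic}. Otherwise $D$ is the union of skew rank-$2$ sets $L_1$ and $L_2$, and $r(B)=r(M)-2$. Since $L_2\cup e$ contains no cocircuit, $B\cup L_1$ is spanning. Thus the sets $\cl(B\cup x)$ with $x\in L_1$ are distinct hyperplanes. If $L_1=\{x,y\}$, then $L_2\cup\{y,e\}$ contains a cocircuit, and $(b)$ holds. So we may assume that $L_1$ and $L_2$ are triangles. At most one of the three hyperplanes contains $e$, so $(c)$ holds.
\end{proof}

\section{The proofs of the main results}\label{proofs}

We begin with two splits and then pass to a tree of splits. Let $(A,B)$ and $(C,D)$ be splits of distinct elements $e$ and $f$, respectively, with $f\in A$ and $e\in C$. Submodularity of $r$ gives
\begin{align}
\mu(A\cap D,B\cup C)+\mu(B\cap C,A\cup D)&\le2\kappa-2,\label{u1}\\
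\mu(A\cap C,B\cup D)+\lambda(B\cap D)&\le2\kappa-2.\label{u2}
\end{align}
The three pairs to which $\mu$ is applied partition $E-f$, $E-e$, and $E-\{e,f\}$, respectively.

\begin{lemma}\label{uncross}
In this setting, if $e,f\in Z$, then either $A\cap D$ is a fragment of $f$, or both $A\cap C$ and $(A\cap C)\cup e$ are fragments of $f$.
\end{lemma}
\begin{proof}
If $A\cap D$ and $B\cap C$ both have rank at least $\kappa$, then the first outcome holds by \eqref{u1} and Lemma~\ref{basic}$(i)$. Otherwise, as none of $A,B,C,D$ is thin, $r(B\cap D)\ge\kappa$ and $r(A\cap C)\ge\kappa-1$. Then \eqref{u2} gives $\mu(A\cap C,B\cup D)\le\kappa-2$. Thus $B\cup D$ is non-spanning, and $(A\cap C)\cup\{e,f\}$ contains a cocircuit. By Lemma~\ref{linepair}, $r(A\cap C)\ge\kappa$. Adding $e$ to either $A\cap C$ or $B\cup D$ now gives a split of $f$.
\end{proof}

\begin{lemma}\label{span}
Let $A$ be a fragment of an element of $Z$. Then $A\subseteq\cl^*(A-Z)$, and $A-Z$ contains a fragment of an element of $Z$.
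\end{lemma}
\begin{proof}
By Lemma~\ref{uncross}, each $f\in A\cap Z$ has a fragment $A'\subseteq A-f$, and $f\in\cl^*(A')$. Both assertions follow by induction on $|A|$.
\end{proof}

A partition $\{X,E-X\}$ \emph{arises from} $e$ if one of its sides is a fragment of $e$. Its \emph{coguts} is $\cl^*(X)\cap\cl^*(E-X)$. This set contains $e$ and has rank at most $\kappa$ in $M^*$. Any $k$ of its elements therefore form a cocircuit, so it contains at most $\kappa$ elements of $Z$.

Suppose that $E$ is partitioned into possibly empty \emph{bags}, indexed by the vertices of a tree $\tau$. Each edge of $\tau$ displays a partition of $E$ into two parts. For a vertex $v$ of degree $d$, let $X_1,\dots,X_d$ be the unions of the bags in the components of $\tau-v$, and put
\[
\rho(v)=r^*(M)-\sum_{i=1}^d\bigl(r^*(X_i)-\kappa\bigr),\qquad F_v=\bigcap_{i=1}^d\cl^*(E-X_i).
\]

\begin{lemma}\label{tree}
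For each non-empty $Z'\subseteq Z$, there is such a tree $\tau$ for which:
\begin{enumerate}[$(i)$]
\item the displayed partitions arise from elements of $Z'$, and their coguts cover $Z'$;
\item $F_v$ contains the bag of $v$ and the coguts of each edge at $v$, and $r^*(F_v)\le\rho(v)$;
\item $\sum_v(\rho(v)-\kappa)=r^*(M)-\kappa$;
\item if $v$ is a leaf with bag $X$, then $\rho(v)=r^*(X)\ge|Q|-1$ for some cocircuit $Q$ that meets $Z'$; and
\item $\rho(v)\ge k$ for all $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{corners} of two partitions are the four intersections of a side of one with a side of the other. The partitions \emph{cross} if no corner is empty. We choose pairwise non-crossing partitions arising from the elements of $Z'$, one element at a time. For the next element $f$, choose a partition $\mathcal S$ arising from $f$ that crosses as few earlier partitions as possible. Suppose that it crosses an earlier partition $\mathcal T$. By Lemma~\ref{uncross}, some corner of $\mathcal S$ and $\mathcal T$ is a side of a partition $\mathcal S'$ arising from $f$. A partition that crosses neither $\mathcal S$ nor $\mathcal T$ has a side contained in a corner, so it does not cross $\mathcal S'$. Also $\mathcal T$ does not cross $\mathcal S'$. This contradicts the choice of $\mathcal S$.

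Take a minimal subfamily whose coguts cover $Z'$. Like any cross-free family, it is displayed by a tree $\tau$ with one edge for each member~\cite{EG}. This gives $(i)$.

The containments in $(ii)$ hold because the sets $X_i$ are disjoint. For $J\subseteq\{1,\dots,d\}$, let $F_J=\bigcap_{i\in J}\cl^*(E-X_i)$. If $j\notin J$, then $F_J\cup\cl^*(E-X_j)=E$. Moreover, $r^*(M)-r^*(E-X_j)=r^*(X_j)-\kappa$. By submodularity and induction,
\[
r^*(F_J)\le r^*(M)-\sum_{i\in J}\bigl(r^*(X_i)-\kappa\bigr),
\]
which gives $(ii)$. Each displayed partition satisfies
\[
(r^*(X)-\kappa)+(r^*(E-X)-\kappa)=r^*(M)-\kappa,
\]
and $\tau$ has one more vertex than it has edges. This gives $(iii)$ and the equation in $(iv)$. The bag of a leaf contains a fragment of some $e\in Z'$, so it contains $Q-e$ for a cocircuit $Q$ containing $e$. Thus $(iv)$ holds. As $|Q|>k$, so does $(v)$ for leaves.

Finally, suppose that $d\ge2$ and $\rho(v)\le\kappa$. For $J=\{2,\dots,d\}$, we have $X_1\subseteq F_J$ and $r^*(F_J)\le r^*(X_1)$, so $F_J=\cl^*(X_1)$. The coguts of the second edge at $v$ lies in $F_v=F_J\cap\cl^*(E-X_1)$, which is then the coguts of the first edge. This contradicts minimality.
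\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{general}]
By Lemma~\ref{span}, $E-Z$ spans $M^*$, so $Z$ is independent in $M$. If $Z\ne\varnothing$, then the tree for $Z'=Z$ has fewer than $r^*(M)$ edges, by Lemma~\ref{tree}$(iii)$ and $(v)$. Hence $|Z|\le\kappa\,r^*(M)\le\kappa|E-Z|$, and
\begin{equation}\label{fraction}
n\le k\,|E-Z|.
\end{equation}
A thin fragment has at most $2^\kappa-2$ elements, so each element of $E-Z$ is in a cocircuit of size less than $2^\kappa$.
\end{proof}

For the rest of this section, $k=4$ and $n\ge12$. The next result is the bound in Theorem~\ref{linear}.

\begin{theorem}\label{seven}
If $M$ has $s$ small cocircuits, then $n\le7s-9$.
\end{theorem}
\begin{proof}
Suppose that $n\ge7s-8$. Let $V$ be the union of the small cocircuits, and call the elements of $E-V$ \emph{bare}. Let $Y$ consist of the elements of $E-Z$ that are not coloops of $M|Q$ for any small rank-$4$ cocircuit $Q$. By Lemma~\ref{thin}, bare elements are in $Z$, and each element of $Y$ is in at least two small cocircuits. For $X\subseteq E$, let
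\[
\varphi(X)=|X\cap Y|+\sum_Q\min\bigl\{3,\ |\{x\in X: x\text{ is a coloop of }M|Q\}|\bigr\},
\]
where $Q$ ranges over the small rank-$4$ cocircuits. By Lemma~\ref{size}, $M|Q$ has at most two coloops if $|Q|=5$, and at most one if $|Q|=6$. It follows that
\[
r^*(X-Z)\le\varphi(X),
\]
and that the term for $Q$ is at most $7-|Q|$. Put $\delta=7s-|V|-\varphi(E)$. Summing over all small cocircuits gives $\delta\ge\sum|Q|-|V|-|Y|$. No $4$-cocircuit meets $Y$, so we have the following.

\begin{claim}\label{delta}
$\delta\ge0$, and $\delta>0$ if some $4$-cocircuit meets another small cocircuit.
\end{claim}

\begin{claim}\label{bare}
There is a bare element.
\end{claim}
Otherwise $\delta+\varphi(E)\le8$. Then the number $q$ of $4$-cocircuits is at most two, and $|E-Z|\le\varphi(E)+q\le10-\delta$. So $Z\ne\varnothing$. Applying Lemma~\ref{span} to both sides of a split, we find two disjoint fragments of elements of $Z$ inside $E-Z$. Neither is thin, so each has at least five elements. Hence each has exactly five, $|E-Z|=10$, $q=2$, and $\delta=0$. By \ref{delta}, the two $4$-cocircuits cover eight elements of $E-Z$. Let $D$ be one of our fragments, say of $e\in Z$. A cocircuit in $D\cup e$ containing $e$ is small and has at least four elements in $D$. It meets a $4$-cocircuit, contrary to \ref{delta}. Thus \ref{bare} holds.

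Apply Lemma~\ref{tree} with $Z'=E-V$. Every leaf $v$ has $\rho(v)\ge6$. Assign each bare element to one edge whose coguts contains it. Each edge receives at most three elements. Let $w(v)$ be the number of elements assigned to the edges at $v$.

\begin{claim}\label{vertex}
If $v$ has degree $d$, then $w(v)\le2\rho(v)-12+3d$.
\end{claim}
This is clear if $\rho(v)\ge6$, so assume that $\rho(v)\in\{4,5\}$ and $d\ge2$. Every cocircuit contained in $F_v$ is small, so the bare elements of $F_v$ are coloops of $M^*|F_v$. Thus $w(v)\le\rho(v)$, which suffices if $d\ge3$.

Let $d=2$. If $\cl^*(X_1)\cup\cl^*(X_2)=E$, then some set $X$ with $X_1\subseteq X\subseteq E-X_2$ has
\[
\lambda(X)=r^*(X_1)+r^*(X_2)-r^*(M)=6-\rho(v)\le2.
\]
This is impossible, since $X_1$ and $X_2$ have rank at least three. So some $y$ in the bag of $v$ is in neither coclosure. The coguts of every edge lies in one of these coclosures, so $y$ is not bare. Hence $w(v)\le\rho(v)-1$. It remains to exclude the case $\rho(v)=4$ and $w(v)=3$.

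In that case, as $M^*$ is simple, $F_v$ consists of $y$ and three bare elements. Let $Q$ be a small cocircuit containing $y$. Then $Q-y$ is contained in $X_1\cup X_2$ and meets both sets. We may assume that $Q_1=Q\cap X_1$ has at most two elements. Put $S_i=\cl^*(E-X_i)$. Then $r^*(S_1)+r^*(S_2)-r^*(M)=4$ and $Q-Q_1\subseteq S_1$. By submodularity,
\[
r^*(F_v\cup Q_1)\le r^*(S_1\cup Q_1)+r^*(S_2)-r^*(M)\le 3+|Q_1|.
\]
So $F_v\cup Q_1$ contains a small cocircuit. This has no bare element, so it is a proper subset of $Q$, a contradiction. Thus \ref{vertex} holds.

Let $u$ and $u'$ be distinct leaves, and write $w=w(u)$ and $w'=w(u')$. There is a split $(A,B)$ of a bare element $e$ such that the bag of $u$ is $A$ or $A\cup e$. By Lemma~\ref{tree}$(iii)$, the right-hand sides in \ref{vertex} sum to $2r^*(M)-12$. Replace the terms for $u$ and $u'$ by $w$ and $w'$, and use $\rho(u')\ge6$ and $\rho(u)=r^*(M)+3-r^*(B)$. We obtain
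\begin{equation}\label{barecount}
|E-V|\le r^*(B)-6+\tfrac12(w+w').
\end{equation}

If $x\in A\cap\cl^*(B)$, then $r(A-x)=r(A)-1$, and $r(A-x)\ge3$ because $A$ is not thin. So $(A-x,B\cup x)$ is a split of $e$. Since $\lambda(A-x)=\lambda(A)$, this move changes neither $\cl^*(A)$ nor $\cl^*(B)$. After repeating it, we may assume that $A\cap\cl^*(B)=\varnothing$.

Let $c$ be the number of $4$-cocircuits that meet both $A$ and $B$. Each of these has at least two elements in $A$. By Lemma~\ref{span} and the definition of $\varphi$,
\[
\varphi(A)\ge r^*(A)\ge6,\qquad \varphi(A)\ge2c,\qquad r^*(B)\le\varphi(B)\le\varphi(E)+c-\varphi(A).
\]
Combining the last inequality with \eqref{barecount} and $n\ge7s-8$ gives
\begin{equation}\label{slack}
\delta+\varphi(A)-c\le2+\tfrac12(w+w').
\end{equation}

\begin{claim}\label{crossing}
If $c\ge1$, then $w\le2$. If $c\ge2$ and $\delta=0$, then $w\le1$.
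\end{claim}
Otherwise, for some $j\in\{1,2\}$, there are disjoint $4$-cocircuits $K_1,\dots,K_j$ meeting both $A$ and $B$, and $4-j$ bare elements in $\cl^*(A)-A$, where $\delta=0$ if $j=2$. Let $S$ consist of these bare elements and the sets $K_i-A$. Then $|S|\le6$ and $r^*(A\cup S)\le r^*(A)+|S|-4$. Since
\[
r^*(A)+r^*(S)-r^*(A\cup S)\le\lambda(A)=3,
\]
the set $S$ contains a small cocircuit. It has no bare element, so $j=2$ and it equals $(K_1\cup K_2)-A$. This contradicts \ref{delta}. Thus \ref{crossing} holds.

The right-hand side of \eqref{slack} is at most five, so $c\ge1$ and $w\le2$. Interchanging $u$ and $u'$ shows that $w'\le2$. Hence $\varphi(A)-c\le4$ and $c\ge2$. If $\varphi(A)-c=4$, then $\delta=0$ and $w=2$, contrary to \ref{crossing}. So $\varphi(A)-c\le3$, which forces $c=3$ and $\varphi(A)=6$.

Now $A-Z$ is covered by three $4$-cocircuits, each meeting $A$ in two elements. As $r^*(A-Z)\ge6$, the set $A-Z$ is independent in $M^*$. By Lemma~\ref{span}, it contains a fragment $D$ that is not thin, and $r(D)=\lambda(D)=3$. If $K$ is one of the three cocircuits and meets $D$, then $r(D-K)\le2$ and $|D\cap K|\le2$. So $D$ is thin, a contradiction.
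\end{proof}

We turn to Theorem~\ref{root}. Let $U$ be the union of the special cocircuits, and let $W$ be the union of $U$ and all triangles. By Theorem~\ref{triangle}, every triangle has at least two elements in $U$.

\begin{lemma}\label{plane}
If $T$ is a triangle and $T\cup\{x,y\}$ is a $5$-element set of rank three, then $x$ or $y$ is in $U$.
\end{lemma}
\begin{proof}
Let $Q$ be a special cocircuit with $T-Q=\{g\}$. If $x,y\notin U$, then $\{g,x,y\}$ lies in the hyperplane $E-Q$, which does not contain $T$. So $\{g,x,y\}$ is a triangle with at most one element in $U$, a contradiction.
\end{proof}

The main case is that of a $4$-element circuit $A$ that is a fragment of some $e\notin U$. Fix such $A$ and $e$ for the next three lemmas. Then $K=A\cup e$ is a cocircuit of rank four. Let $H=E-K$, and for $X\subseteq H$ put
\[
\alpha(X)=4-r_{M/X}(K),\qquad \beta(X)=\lambda_{M|H}(X).
\]
Then $\lambda(H-X)=\beta(X)+3-\alpha(X)$. Consequently,
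\begin{equation}\label{ab}
\text{if }\alpha(X)>\beta(X),\text{ then }r(H-X)\le2.
\end{equation}
The matroid $(M/X)|K$ has no loops. Its parallel classes are the \emph{$X$-classes}, and $X$ \emph{ties} each set that is contained in an $X$-class. A set tied by $X$ is tied by every superset of $X$ in $H$. If $X$ ties a pair, then $\alpha(X)\ge1$. If $X$ ties two distinct pairs that do not partition $A$, then $\alpha(X)\ge2$.

\begin{lemma}\label{halves}
Let $f\in A-U$, and let $C$ be a fragment of $f$. Then $|C\cap K|=2$, $\beta(C\cap H)=1$, and $C\cap K$ is a $(C\cap H)$-class.
\end{lemma}
\begin{proof}
Let $(C,D)$ be the split. Neither side spans $f$, so both meet $A$. Suppose that $D\cap K=\{x\}$. Then $x\in\cl(C\cup f)\cap\cl^*(C\cup f)$, so $\lambda(D-x)=2$ and $r(D-x)\le2$. As $D\cup f$ contains a cocircuit, Lemma~\ref{linepair} gives $f\in U$, a contradiction. Hence every fragment of $f$ meets $K$ in exactly two elements. By Lemma~\ref{basic}$(iii)$, $\cl(C)\cap K=C\cap K$.

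Since $r(C)+r(D)=r(H)+3$, we have
\[
\beta(C\cap H)+\bigl(r(C)-r(C\cap H)\bigr)+\bigl(r(D)-r(D\cap H)\bigr)=3.
\]
Both differences are positive, and the lemma follows if both equal one. Otherwise, by symmetry, we may assume that $r(C)=r(C\cap H)+2$, that $\beta(D\cap H)=0$, and that $D\cap H$ ties $D\cap K$. By \eqref{ab}, $r(C\cap H)\le2$. So $C$ is thin and $M|C$ has two coloops. In case $(a)$ of Lemma~\ref{thin}, this forces $|C|=3$, and case $(c)$ cannot occur. Thus $f\in U$, a contradiction.
\end{proof}

The next lemma can be viewed as a local form of the theorem of Reid, Wu, and Zhou.

\begin{lemma}\label{quad}
If $n\ge18$, then $A$ meets $U$.
\end{lemma}
\begin{proof}
Suppose not, so that $K\cap U=\varnothing$. Fix a split of each $f\in A$. It divides $H$ into two \emph{halves} $X$ and $\bar X$, and divides $K-f$ into corresponding pairs $\pi(X)$ and $\pi(\bar X)$. Regard the $2$-element subsets of $K$ as the vertices of the Petersen graph, adjacent when disjoint. The four splits give four distinct edges $\pi(X)\pi(\bar X)$. We show that every two of these edges share a vertex, which is impossible in a cubic graph without triangles.

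\begin{claim}\label{connected}
If $S$ is a non-empty subset of a half $X$, then $\beta(S)\ge1$.
\end{claim}
Suppose that $\beta(S)=0$. As $H-S$ ties $\pi(\bar X)$, \eqref{ab} gives $r(S)\le2$. The set $(H-S)\cup\pi(\bar X)$ has rank $r(M)-r(S)$. If $r(S)=1$, then its complement is a $4$-cocircuit meeting $K$. If $r(S)=2$, then it remains non-spanning after we add another element of $K$, and Lemma~\ref{linepair} gives a special cocircuit meeting $K$. Thus \ref{connected} holds.

Let $X,\bar X$ and $Y,\bar Y$ be the halves for two distinct elements of $A$.

\begin{claim}\label{nested}
One of the four corners of these two partitions of $H$ is empty.
\end{claim}
Suppose not. By \ref{connected} and submodularity, $\beta$ equals one on every corner, and each of $X,\bar X$ forms a modular pair with each of $Y,\bar Y$. Since $|H|\ge13$, some corner, say $\bar X\cap\bar Y$, has rank at least three. By \eqref{ab}, $\alpha(X\cup Y)=1$. So $\pi(X)$ and $\pi(Y)$ are equal or partition $A$. In both cases, $\pi(\bar X)$ and $\pi(\bar Y)$ have exactly one common element.

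Let $L=X\cap Y$. Then $H-L$ ties the $3$-element set $P=\pi(\bar X)\cup\pi(\bar Y)$, so $r(L)\le2$ by \eqref{ab}. If $r(L)=2$, then $(H-L)\cup P$ has rank $r(H)$, and Lemma~\ref{linepair} gives a special cocircuit meeting $K$. Hence $|L|=1$. Since $X$ and $Y$ form a modular pair, submodularity applied to $X\cup K$ and $Y\cup K$ gives
\[
\alpha(L)\ge\alpha(X)+\alpha(Y)-\alpha(X\cup Y)\ge1.
\]
Thus $(M/L)|K$ has the same rank as its quotient $(M/(X\cup Y))|K$, and the two are equal. So $L$ ties $\pi(X)$, and $L\cup\pi(X)$ is a triangle with two elements outside $U$. This contradiction proves \ref{nested}.

We may now assume that $X\subseteq\bar Y$ and $Y\subseteq\bar X$. Since $\bar Y$ ties $\pi(X)$, and $\pi(\bar Y)$ is a $\bar Y$-class, these two pairs are equal or disjoint. The same holds for $\pi(Y)$ and $\pi(\bar X)$. If the four pairs were distinct, they would form a $4$-cycle in the Petersen graph. So the two edges share a vertex, as required.
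\end{proof}

\begin{lemma}\label{spike}
Let $\{a,b\}$ be a pair contained in a special cocircuit. Suppose that $P_1,\dots,P_4$ are distinct pairs in $E-W$, that each $\{a,b\}\cup P_i$ is a circuit, and that $A=\{a,b\}\cup P_1$. Then outcome $(1)$ of Theorem~\ref{root} holds.
\end{lemma}
\begin{proof}
The sets $P_i$ lie in a hyperplane avoiding $a$, so $r(P_i\cup P_j)<r(\{a,b\}\cup P_i\cup P_j)$. Since they meet no triangle, they are disjoint, and the union of any two is a circuit. Write $P_1=\{c,d\}$. By orthogonality with $K$, the sets $P_2,P_3,P_4$ avoid $e$. Each therefore lies in $H$ and ties both $\{a,b\}$ and $\{c,d\}$.

Take a split $(C,D)$ of $c$ with $e\in C$. By Lemmas~\ref{basic}$(iii)$ and~\ref{halves}, we may assume that $D$ is closed. The set $P_2\cup P_3\cup P_4$ has rank at most four and contains no triangle. As $\beta(C\cap H)=1$, it cannot meet each of $C$ and $D$ in three elements. So some $P_j$ with $j\ge2$ is contained in one side. By Lemma~\ref{halves}, any such side meets $K$ in a $2$-element union of $P_j$-classes that avoids $c$. This can only be $\{a,b\}$. Hence $D\cap K=\{a,b\}$, and none of $P_2,P_3,P_4$ is contained in $C$. Since $D$ is closed, it contains all three. Similarly, $d$ has a split $(C',D')$ with $D'\cap K=\{a,b\}$ and $P_2\cup P_3\cup P_4\subseteq D'$.

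Now $\lambda(D\cap D')\ge3$, so \eqref{u2} gives $\mu(C\cap C',D\cup D')\le1$. Adding $c$ and $d$ to $D\cup D'$ raises its rank by at most one. Thus $\lambda(C\cap C')\le2$ and $r(C\cap C')\le2$. If this rank is two, then $(C\cap C')\cup\{c,d\}$ contains a cocircuit, and $c\in U$ by Lemma~\ref{linepair}. Hence $C\cap C'=\{e\}$.

Let $R=C\cap H=C\cap D'$ and $R'=C'\cap H=C'\cap D$. Both have at least two elements, since $c,d\notin U$. As $D\cup C'$ spans $d$ and $C\cup D'$ spans $c$, \eqref{u1} gives $\lambda(R)+\lambda(R')\le4$. So $r(R)=r(R')=2$. Then $C=R\cup\{d,e\}$ has rank three, and Lemma~\ref{plane} gives $|R|=2$. Likewise $|R'|=2$.

The set $H-R$ has rank $r(H)-1$. It contains $P_2$ and $R'$, so it ties $\{c,d,e\}$. Hence $(H-R)\cup\{c,d,e\}$ is non-spanning, and $R\cup\{a,b\}$ is a cocircuit. So is $R'\cup\{a,b\}$. By elimination, $R\cup R'\cup b$ contains a cocircuit, which avoids $b$ by orthogonality with $\{a,b\}\cup P_2$. Thus $R$, $R'$, and $\{a,b\}$ are the required sets.
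\end{proof}

\begin{proof}[Proof of the bounds in Theorems~\ref{root} and~\ref{three}]
By Theorem~\ref{OW}, we may assume that $n\ge18$. Let $M$ have $t\ge1$ special cocircuits, and call a pair \emph{special} if it lies in one of them. There are at most $10t$ special pairs. Each triangle is determined by the pair in which it meets some special cocircuit, and each such cocircuit has at most seven pairs that can occur in this way. So there are at most $7t$ triangles, and $|W|\le12t$.

Let $\mathcal D$ consist of the unions of two distinct triangles, and the planes spanned by a special pair and an element of $W$. Then $|\mathcal D|\le25t^2+120t^2$. A set $D$ is a fragment of at most three elements outside $U$, since these all lie in the coguts of $\{D,E-D\}$. Let $N$ be the set of elements outside $U\cup Z$ that have no fragment in $\mathcal D$. By \eqref{fraction},
\begin{equation}\label{final}
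n\le4\,(5t+435t^2+|N|).
\end{equation}

Let $e\in N$, and let $A$ be a thin fragment of $e$. Neither $A$ nor $\cl(A)$ is in $\mathcal D$, so Lemma~\ref{thin} gives $r(A)=3$ and $|A|\le5$. If $|A|=5$, then $A$ contains a triangle, and $\cl(A)\in\mathcal D$ by Lemma~\ref{plane}. As $e\notin U$, it follows that $A$ is a $4$-element circuit. So $e$ is the unique coloop of the restriction of $M$ to the $5$-cocircuit $A\cup e$. If $M$ has $p$ cocircuits of size at most five, then $t+|N|\le p$, and \eqref{final} gives $n\le1760p^2<(50p)^2$.

By Lemma~\ref{quad} and orthogonality, $A$ contains a special pair. Its other two elements are outside $W$, since $\cl(A)\notin\mathcal D$. If outcome $(1)$ fails, then Lemma~\ref{spike} shows that each special pair lies in at most three such sets $A$. Then $|N|\le90t$, and \eqref{final} gives $n\le2120t^2<(50t)^2$. This proves the bounds in Theorem~\ref{root}. When $n\ge10^4$, both outcomes give $t\ge3$.
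\end{proof}

\section{The constructions}\label{examples}

To check minimality, we use the following observation. If $e$ is not a coloop and $E-e$ has a partition into non-spanning sets $X,Y$ with $\mu(X,Y)\le k-2$, then $M\del e$ is not vertically $k$-connected. This applies, in particular, when $e$ is in a cocircuit $Q$ with $r(Q-e)\le k-1<r(M)$.

To check connectivity, note that moving an element to a side that spans it increases neither rank. So, given disjoint triangles, we need only consider partitions that divide none of them.

\begin{proposition}\label{binary}
For each $h\ge3$, there are infinitely many minimally vertically $(h+1)$-connected binary matroids whose smallest cocircuits have size $2h-2$ and number exactly $\binom h2$.
\end{proposition}
\begin{proof}
Let $m\ge2h$ with $m+h$ even. Form a bipartite graph with \emph{hubs} $1,\dots,h$ on one side and a set $T$ on the other. The set $T$ consists of $m$ vertices adjacent to every hub, and vertices $w_1,\dots,w_h$, where $w_i$ is adjacent to every hub except $i$. Let $M$ be the binary matroid whose cocycles are the edge cuts with an even number of vertices of $T$ on each side. Then $r(M)=m+2h-2$. Suppose that the spanning subgraph with edge set $X$ has $c$ components. Then $r(M)-r(X)$ is $c-1$ if every component meets $T$ evenly, and is $c-2$ otherwise. Let $i(X)$ be the number of vertices of $T$ that are isolated in this subgraph.

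Let $(X,Y)$ be a partition into non-spanning sets. If $i(X)\ge2$, then $Y$ connects all the hubs. As $Y$ is non-spanning, $i(Y)\ge2$, so $X$ also connects all the hubs. Hence
\[
\lambda(X)=r(M)-(i(X)-1)-(i(Y)-1)\ge r(M)+2-|T|=h.
\]
If $i(X),i(Y)\le1$, then $X$ and $Y$ have rank at least $r(M)-(h-1)$, so $\lambda(X)\ge m$. Thus $M$ is vertically $(h+1)$-connected.

A cut that separates two hubs has at least $m$ edges. Every other cocircuit is the union of the stars of two vertices of $T$, and all such unions are cocircuits. This determines the smallest cocircuits. Finally, let $e$ join $v\in T$ to the hub $i$, and let $Q$ be the union of the stars of $v$ and $w_i$. Then $Q-e$ meets only $h+1$ vertices, so $r(Q-e)\le h$. Thus $M$ is minimal.
\end{proof}

No cocircuit of a binary matroid contains a triangle, so the case $h=3$ completes the proof of Theorem~\ref{three}. For $k=h+1\ge5$, these matroids have no $k$-cocircuit. The next proposition completes the proof of Theorem~\ref{root}.

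\begin{proposition}
For each $p\ge5$, there is a minimally vertically $4$-connected matroid with $\binom p2+7p$ elements that has exactly $2p$ cocircuits of size at most five and fails outcome $(1)$ of Theorem~\ref{root}.
\end{proposition}
\begin{proof}
Take a real vector space with basis $z,u_1,\dots,u_p,d_1,\dots,d_p$. Let $H=\langle z,u_1,\dots,u_p\rangle$ and $L_i=\langle z,u_i\rangle$. Let $M^*$ be represented by the following vectors, with all generic choices made independently:
\begin{itemize}
\item the sets $T_i=\{d_i,\ d_i+u_i,\ d_i+z-u_i\}$;
\item for each $i$ and each $y\in\{u_i,z-u_i\}$, a \emph{couple} $\{x,x+y\}$, where $x$ is generic in $H$;
\item for $i<j$, a generic vector $e_{ij}\in L_i+L_j$.
\end{itemize}
Each $T_i$ is a triangle of $M$. Each couple forms a circuit of $M^*$ with the two elements of $T_i$ that have the same difference. We show that these $2p$ circuits are the only ones of size at most five. Since each couple lies in just one of them, outcome $(1)$ then fails.

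Let $Q$ be a circuit of $M^*$ with $|Q|\le5$. Call its non-empty intersections with the couples and the sets $T_i$ \emph{blocks}, and let there be $b$ blocks. In the linear dependency on $Q$, the coefficients on each block sum to zero; for a couple, this follows from genericity and $\dim H\ge6$. So each block has at least two elements and contributes a non-zero vector of some $L_i$.

Let $I$ be the set of indices of the vectors $e_{ij}$ in $Q$, and suppose that $I\ne\varnothing$. By genericity, $Q$ spans $\sum_{i\in I}L_i$, so $|I|\le3$. Each block adds a further dimension. Hence
\[
|I|+2+b\le|Q|\le\min\Bigl\{5,\ \tbinom{|I|}2+3b\Bigr\},
\]
which has no solution with $|I|\ge2$. So $Q$ consists of two blocks with parallel contributions. One block has size two, so the contributions are parallel to $u_i$, $z-u_i$, or $z-2u_i$ for some $i$. It follows that $Q$ is one of the listed circuits.

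Let $(X,Y)$ be a partition into non-spanning sets of $M$ that divides no $T_i$. Both sides are dependent in $M^*$. One side, say $Y$, meets at least $p+1$ couples or contains $p$ couples, so its linear span contains $H$. Hence $\lambda(X)\ge\dim(\langle X\rangle\cap H)$. Now $X$ contains two of the sets $T_i$, or contains one $T_i$ and a vector of $H-L_i$, or is a dependent subset of $H$. In each case $\lambda(X)\ge3$. So $M$ is vertically $4$-connected.

Every element other than the $e_{ij}$ is in a $4$-cocircuit. The set $T_i\cup T_j$ has rank at most four in $M$. The $7$-element set $T_i\cup T_j\cup e_{ij}$ has rank five in $M^*$, so its complement has rank $r(M)-2$ in $M$. Thus $M\del e_{ij}$ is not vertically $4$-connected, and $M$ is minimal.
\end{proof}

For $n\ge16$, the integer $s=\lceil(n+9)/7\rceil$ satisfies $4s\le n\le7s-9$. So the following completes the proof of Theorem~\ref{linear}.

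\begin{proposition}
If $s\ge3$ and $4s\le n\le7s-9$, then some minimally vertically $4$-connected matroid with $n$ elements has exactly $s$ small cocircuits.
\end{proposition}
\begin{proof}
Triangulate an $s$-gon. Replace each side by four parallel edges, and each of the $s-3$ diagonals by at most three, to obtain a graph $G$ with $n$ edges. Let $N$ be the matroid union of three copies of $M(G)$, and let $M=N^*$. Each circuit $C$ of $N$ has $3r_{M(G)}(C)+1$ elements. So the small cocircuits of $M$ are the $s$ parallel classes of size four.

Let $N_0$ be the restriction of $N$ to these classes. It spans $N$, and is the truncation to rank $3s-3$ of the direct sum of $s$ copies of $U_{3,4}$. For a partition $(X,Y)$ of $E(N_0)$, we have $\lambda_{N_0}(X)\ge3$ if neither side spans, and $\lambda_{N_0}(X)\ge\min\{3,|X|\}$ if $Y$ spans. So $N_0$ is $4$-connected. Adding an element that is not a coloop and is in no circuit of size less than four preserves $4$-connectivity \cite[Proposition~8.2.7]{Oxley}. Hence $N$ and $M$ are $4$-connected.

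The elements of $N_0$ are in $4$-cocircuits of $M$. A diagonal edge $e$ divides the remaining edges into sets $A$ and $B$ that have only the ends of $e$ as common vertices. Each contains a cocircuit of $M$, so neither spans $M$. Also $r_N(A\cup e)+r_N(B\cup e)\le3s$, so $\lambda_{M\del e}(A)=\lambda_{N/e}(A)\le2$. Thus $M$ is minimal.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{general}]
Let $m=\lfloor k/6\rfloor-1$, $n=2^m$, and $h=2m+2$, so that $k\ge3h$. For each element $f$ of an $n$-element set $E$, independently choose a uniformly random partition $(X_f,Y_f)$ of $E-f$. Call these $2n$ sets \emph{parts}. The probability that some $h$ parts have $h$ common elements is at most $(2n)^hn^h2^{-h^2}=2^{-h}$. By this and the Chernoff bound, for large $k$ we can arrange that:
\begin{itemize}
\item no $h$ parts have $h$ common elements;
\item each part has at most $0.6n$ elements;
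\item any two parts share at most $0.3n$ elements and do not cover $E$.
\end{itemize}

Let $\nu(S)$ be the number of parts containing $S$, and let $\psi(S)=|S|+\nu(S)$. Then $\psi$ is supermodular. Call $S$ \emph{heavy} if $|S|\ge h$ and $\psi(S)>k$. A heavy set has at least $k-h+2$ elements. Let $C_1,C_2$ be distinct minimal heavy sets, and let $x\in C_1\cap C_2$. If $|C_1\cap C_2|\ge h$, then $\psi(C_1\cap C_2)\le k$, so $\psi(C_1\cup C_2)\ge k+2$. Otherwise $|C_1\cup C_2|\ge k+2$. In both cases $(C_1\cup C_2)-x$ is heavy. So the minimal heavy sets are the circuits of a matroid $M$. It has rank at most $k$, and each part has rank less than $k$.

Let $I$ be independent with $|I|<k$ and $\cl(I)\ne I$. Call $S\subseteq I$ \emph{tight} if $|S|>k-h$ and $\psi(S)=k$. Two tight sets share at least $h$ elements, so their union is tight by supermodularity. If $C$ is the fundamental circuit of $x\in\cl(I)-I$, then $C-x$ is tight and $\nu(C-x)=\nu(C)$. Hence every part containing the largest tight set $S$ also contains $\cl(I)-I$. Now $\nu(S)=k-|S|\ge1$. If $\nu(S)=1$, then $S=I$, and $\cl(I)$ lies in a part. Otherwise $|\cl(I)|\le k+0.3n$.

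For large $k$, then, each flat of rank less than $k$ lies in a part or has fewer than $0.4n$ elements. Therefore $r(M)=k$, no two hyperplanes cover $E$, and each cocircuit has at least $0.4n>2^{k/6-4}$ elements. In particular, $M$ is vertically $k$-connected. It is minimal because $X_f$ and $Y_f$ are non-spanning and $\mu(X_f,Y_f)\le k-2$.
\end{proof}

Two short constructions deal with the remaining conjectures of~\cite{OW}. The first uses the space of equilibrium loads from plane statics. It shows that Theorem~\ref{three} fails if only $4$-cocircuits are counted.

\begin{proposition}
Infinitely many minimally vertically $4$-connected matroids have no $4$-cocircuit.
\end{proposition}
\begin{proof}
Take $p\ge5$ points $q_i\in\mathbb R^2$, indexed modulo $p$, with no three collinear. Let $\Lambda$ be the space of tuples $(f_i)\in(\mathbb R^2)^p$ with $\sum f_i=0$ and $\sum\det(q_i,f_i)=0$. The tuples supported on a given set of $j\ge2$ indices form a subspace of dimension $2j-3$, and no non-zero tuple is supported on one index. Let $T_i=\{a_i,b_i,c_i\}$ consist of non-zero linear functions of $f_i$, where $a_i$ vanishes on $q_{i+1}-q_i$, $b_i$ vanishes on $q_{i+2}-q_i$, and $c_i$ is generic. Let $M$ be the matroid of these $3p$ functions on $\Lambda$.

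Then $r(M)=2p-3$, each $T_i$ is a triangle, and a union of $j$ of these triangles is spanning or has rank $2j$. So $M$ is vertically $4$-connected. A tuple with at least three non-zero entries has at least six non-zero function values. If only $f_i$ and $f_j$ are non-zero, then both are parallel to $q_i-q_j$, and at most one function in $T_i\cup T_j$ vanishes. Thus every cocircuit has at least five elements. The cocircuits $T_{i+1}\cup\{b_i,c_i\}$ and $T_{i+2}\cup\{a_i,c_i\}$ show that $M$ is minimal.
\end{proof}

Conjecture~4.1 of~\cite{OW} would imply that, when $n\ge12$, every element of a triangle is in a special cocircuit. For a counterexample, take two copies of $K_{4,m}$ with $m\ge4$, having $4$-element vertex classes $\{u_1,\dots,u_4\}$ and $\{v_1,\dots,v_4\}$. Add the edge $e=u_1v_1$ and, for $i\in\{2,3,4\}$, a vertex $w_i$ adjacent to $u_1,v_1,u_i,v_i$. The two copies are joined by four disjoint paths, and the graph is $4$-connected. Every edge other than $e$ meets a vertex of degree four, and deleting $e$ creates the vertex cut $\{w_2,w_3,w_4\}$. So the graph is minimally $4$-connected. The edge $e$ is in a triangle, but its ends are joined by seven edge-disjoint paths, so every cocircuit containing $e$ has at least seven elements.

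\section{Open Problems}\label{open}

The threshold $10^4$ in Theorem~\ref{three} and the constant $1/50$ in Theorem~\ref{root} come from rough counts, and we do not know their best values.

\begin{problem}
How large can a minimally vertically $4$-connected matroid with at most two special cocircuits be?
\end{problem}

Let $f(k)$ be the largest possible size of a smallest cocircuit in a minimally vertically $k$-connected matroid. Theorem~\ref{general} shows that $f(k)=2^{\Theta(k)}$, but it does not determine the constant in the exponent, and the examples have rank only $k$.

\begin{problem}
Determine the exponential growth rate of $f(k)$. Does exponential growth persist if the rank is required to be arbitrarily large in terms of $k$?
\end{problem}

\end{document}
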